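\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}

\title{Classifying the non-Borda elections allowed by modified IIA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maskin's \cite{maskin} modified independence condition (MIIA) weakens the IIA condition of Arrow \cite{arrow} by letting the result between two candidates depend on how far apart each voter ranks them. Gendler \cite{G1} found a three-candidate Social Welfare Function (SWF) which satisfies MIIA together with anonymity, neutrality, the Pareto condition, positive responsiveness and an intermediate value condition, and which is not the Borda rule.

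We determine all such SWFs on a continuum of voters. Each is a Borda count in which the votes in the smaller of the two Condorcet cycles are reweighted, and the possible weights are the solutions of an explicit differential inequality. It follows that every such SWF respects a Borda lead of more than $1/(3\sqrt3)$ points per voter, and that this constant is best possible. For $n$ voters we prove the same classification and the same bound up to an error of $O(\sqrt n)$ points. We also show that a Borda win can be denied if and only if $n\geq3$, and turned into a loss if and only if $n\geq7$.
\end{abstract}

\section{Introduction}

We work in the setting of Gendler \cite{G1}, with three candidates $C=\{c_1,c_2,c_3\}$ whose indices are read modulo $3$. The set of voters $V$ carries a measure $\nu$. Either $V$ is finite and $\nu$ is counting measure, or $V$ is infinite and $\nu$ is an atomless probability measure. We write $n=\nu(V)$, so that $n=1$ in the infinite case. In that case a theorem of Sierpi\'nski \cite{sierpinski} provides, inside any measurable set $S$, an increasing family of measurable sets $S_\delta$ with $\nu(S_\delta)=\delta$ for $0\leq\delta\leq\nu(S)$.

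A vote is a bijection $r:C\to\{0,1,2\}$, with larger values preferred. We may also write a vote as a list, best candidate first. An election is a measurable function $e$ from $V$ to the set of six votes. A Social Welfare Function (SWF) $F$ assigns to each election in its domain a weak ordering $F(e)$ of $C$. We let $\pi_{i,j}(F(e))$ be $1$, $0$ or $-1$ according as $c_i$ beats, ties with or loses to $c_j$. These are the values called $W$, $T$ and $L$ in \cite{G1}.

\subsection{Some definitions}

\begin{defn}[Relative election]
A relative election is a measurable function $a:V\to\{-2,-1,1,2\}$, whose values we call gaps. Relative elections are ordered pointwise. An election $e$ gives, for $i\neq j$, the relative election $\pi_{i,j}(e):v\mapsto e(v)(c_i)-e(v)(c_j)$.
\end{defn}

The six votes form two Condorcet cycles: the rotations of $c_1c_2c_3$, and their reverses. For any ordered pair of candidates, the votes of one cycle give the gaps $1$ and $-2$, and those of the other give $2$ and $-1$. We use coordinates which record the two cycles separately.

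\begin{defn}[Tally]
The tally of a relative election $a$ is the vector $\alpha$ with $\alpha_d=\nu(a^{-1}(d))$. Put
\[
s=\alpha_1+\alpha_{-2},\qquad t=n-s,\qquad p=\alpha_1-2\alpha_{-2},\qquad q=2\alpha_2-\alpha_{-1}.
\]
Then
\begin{equation}\label{eq:inverse}
\alpha_{-2}=\frac{s-p}3,\qquad \alpha_1=\frac{2s+p}3,\qquad \alpha_2=\frac{t+q}3,\qquad \alpha_{-1}=\frac{2t-q}3,
\end{equation}
so we may write $\alpha=(s,p,q)$. The tallies with a given value of $s$ form \emph{slice} $s$. The \emph{reverse} of $\alpha$ is the tally $\bar\alpha=(t,-q,-p)$ of $-a$.
\end{defn}

Thus $(s,p,q)$ is a tally exactly when $0\leq s\leq n$, $-2s\leq p\leq s$ and $-t\leq q\leq2t$. For finite $V$ we also need the entries to be integers with $p\equiv s$ and $q\equiv-t\pmod3$.

\begin{defn}[Raise]
A raise of size $\delta$ takes a set of voters of measure $\delta$ who share a gap, and moves them to the next larger gap. There are three kinds:
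\[
\begin{array}{lll}
\text{(R1)} & -2\text{ to }-1: & (s,p,q)\mapsto(s-\delta,\ p+2\delta,\ q-\delta),\\
\text{(R2)} & -1\text{ to }1: & (s,p,q)\mapsto(s+\delta,\ p+\delta,\ q+\delta),\\
\text{(R3)} & 1\text{ to }2: & (s,p,q)\mapsto(s-\delta,\ p-\delta,\ q+2\delta).
\end{array}
\]
We write $\alpha\leq\beta$ if finitely many raises take $\alpha$ to $\beta$.
\end{defn}

Equivalently, $\alpha\leq\beta$ when $\alpha$ and $\beta$ are the tallies of some relative elections $a\leq a'$. Indeed, we pass from $a$ to $a'$ by applying (R1), (R2) and (R3) in turn to the voters who are still below their target. Note also that if a raise takes $\alpha$ to $\beta$, then a raise takes $\bar\beta$ to $\bar\alpha$.

\subsection{Summary of results}

Maskin \cite{maskin} characterised the Borda rule by MIIA together with several other axioms, one of which is a weak consistency condition on combining electorates. Gendler \cite[Theorem 3.1]{G1} showed that for three candidates the conditions U, MIIA, A, N, P, PR and IV, which we recall in section \ref{section:conditions}, do not force the Borda rule. His example compares two candidates by the sign of $(2+s)p+(2+t)q$, and the idea of weighting the Borda scores of the two Condorcet cycles according to their sizes is his. From it he obtained finite examples for $n=31$ and for all sufficiently large $n$ \cite[Theorem 3.7]{G1}.

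In \cite{G2} Gendler constructed further examples under a weaker form of anonymity, which depart from the Borda rule only at a margin of one point. In \cite{G3} he proved that with four or more candidates U, MIIA, A and N leave only the Borda rule, its negative and the tie rule, assuming measurability when $V$ is infinite. This leaves the three-candidate rules on the unrestricted domain to be described. We know of no earlier classification of them, and of no earlier bound on their distance from the Borda rule.

In section \ref{section:infinite} we give the classification for infinite $V$. Theorem \ref{thm:main} states that a SWF satisfies the seven conditions above if and only if it has the following form. When the smaller Condorcet cycle holds a share $u$ of the electorate, the Borda points awarded by its voters are multiplied by $\lambda(u)$, where $\lambda$ is locally Lipschitz, $\lambda(1/2)=1$, and almost everywhere
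\[
-\tfrac12\min(2\lambda-1,\,2-\lambda)\ \leq\ u\lambda'(u)\ \leq\ \min(2\lambda-1,\,2-\lambda).
\]
These weights form an infinite-dimensional convex set, and every one of them except $\lambda\equiv1$ gives a strongly non-Borda SWF. Dropping IV affects only the breaking of ties. No continuity or measurability of the SWF is assumed.

Theorem \ref{thm:margin} then shows that the largest Borda margin which can be overruled is exactly $1/(3\sqrt3)=0.192\ldots$ points per voter. The extremal weight is $\lambda(u)=\frac12+2u^2$. For comparison, the example of \cite{G1} never overrules a margin greater than $1/10$.

In section \ref{section:finite} we turn to $n$ voters. Theorem \ref{thm:finite} states that every SWF satisfying U, MIIA, A, N, P and PR agrees with one of the rules above, except when the weighted scores are within $O(\sqrt n)$ of a tie. Hence the largest margin which can be overruled is $n/(3\sqrt3)+O(\sqrt n)$ (Corollary \ref{cor:finite}). Finally, Theorem \ref{thm:small} replaces the ``sufficiently large $n$'' of \cite{G1} by the exact range. Strongly non-Borda SWFs exist if and only if $n\geq3$, and SWFs which strictly reverse a Borda comparison exist if and only if $n\geq7$.

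\section{Conditions on SWFs}\label{section:conditions}

The conditions are those of \cite{G1}.

\begin{defn}[U, MIIA, A and N]
A SWF $F$ satisfies
\begin{itemize}
\item \emph{unrestricted domain} (U) if it is defined on every election;
\item \emph{modified independence of irrelevant alternatives} (MIIA) if for all $i\neq j$ there is a function $f_{i,j}$ with $\pi_{i,j}(F(e))=f_{i,j}(\pi_{i,j}(e))$ for all $e$;
\item \emph{anonymity} (A) if $F(e)$ depends only on the six numbers $\nu(e^{-1}(r))$;
\item \emph{neutrality} (N) if renaming the candidates in every vote renames them in the same way in the result.
\end{itemize}
\end{defn}

\begin{defn}[P, PR and IV]
A SWF satisfying U and MIIA also satisfies
\begin{itemize}
\item the \emph{Pareto} condition (P) if $f_{i,j}(a)=1$ whenever every gap of $a$ is positive;
\item \emph{positive responsiveness} (PR) if $a\leq a'$ implies $f_{i,j}(a)\leq f_{i,j}(a')$;
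\item the \emph{intermediate value} condition (IV) if, whenever $a\leq a'$ with $f_{i,j}(a)=-1$ and $f_{i,j}(a')=1$, some $a''$ with $a\leq a''\leq a'$ has $f_{i,j}(a'')=0$.
\end{itemize}
\end{defn}

We have stated PR and IV in the forms called PRm and IVm in \cite{G1}. By \cite[Lemmas 2.17 and 2.20]{G1}, on the unrestricted domain these are equivalent to the forms stated there in terms of promoting a candidate. Condition IV is only used for infinite $V$. For brevity we call a SWF \emph{good} if it satisfies U, MIIA, A, N, P and PR. The \emph{tie rule} is the SWF which always ties all three candidates.

\begin{defn}[Consistent triple]
A triple of values in $\{1,0,-1\}$ is consistent if all three are $0$, or if it contains both $1$ and $-1$.
\end{defn}

In particular, each of the triples $(X,Y,Y)$ and $(0,X,Y)$ is consistent if and only if $X=-Y$.

\begin{lem}\label{lem:reduction}
The SWFs satisfying U, MIIA, A and N correspond bijectively to the functions $f$ from tallies to $\{1,0,-1\}$ such that
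\begin{enumerate}[(i)]
\item $f(\bar\alpha)=-f(\alpha)$ for every tally $\alpha$;
\item the values of $f$ are consistent on any three tallies $(s,p_i,q_i)$ of one slice with $\sum_ip_i=\sum_iq_i=0$.
\end{enumerate}
Here $\pi_{i,j}(F(e))$ is the value of $f$ at the tally of $\pi_{i,j}(e)$. The SWF satisfies PR if and only if no raise decreases $f$.
\end{lem}

\begin{proof}
By \cite[Lemmas 2.8 and 2.12]{G1}, the four conditions imply that all the $f_{i,j}$ are given by one function $f$ of the tally. Conversely, a SWF of this form clearly satisfies them. By \cite[Lemma 2.22]{G1}, a function $f$ defines a SWF exactly when (i) holds and, for every $e$, its values on the tallies of $\pi_{1,2}(e)$, $\pi_{2,3}(e)$ and $\pi_{3,1}(e)$ are consistent. So we must identify these triples of tallies.

Let $x_i$ and $y_i$ be the measures of the sets of voters who vote $c_{i+1}c_{i+2}c_i$ and $c_ic_{i+2}c_{i+1}$ respectively. This accounts for all six votes. With $s=\sum_ix_i$ and $t=\sum_iy_i$, the tally of $\pi_{i,i+1}(e)$ is $(s,\,s-3x_i,\,3y_i-t)$, so the three tallies are as in (ii). Conversely, any three tallies as in (ii) arise from $x_i=(s-p_i)/3$ and $y_i=(t+q_i)/3$. The statement about PR follows from our description of the order on tallies.
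\end{proof}

From now on $f$ always denotes the function corresponding to $F$, and (i) and (ii) refer to this lemma.

\begin{lem}\label{lem:basic}
Let $F$ satisfy U, MIIA, A, N and PR, and suppose that $F$ is not the tie rule. Then $F$ is good. Within each slice, $f$ is non-decreasing in $p$ and in $q$. If $\alpha\geq\bar\alpha$ then $f(\alpha)\geq0$. If $s\leq t$ then, for every possible $p$,
\begin{equation}\label{eq:ends}
f(s,p,-t)\leq0\leq f(s,p,2t).
\end{equation}
\end{lem}

\begin{proof}
In the tally $(n,n,0)$ all gaps are $1$, and in the least tally $(n,-2n,0)$ all gaps are $-2$. Taking the first twice and the second once in (ii) gives $f(n,-2n,0)=-f(n,n,0)$. If $f(n,n,0)\leq0$, then PR gives $f\geq0$ everywhere, and (i) gives $f\equiv0$. Hence $f(n,n,0)=1$, and P follows from PR.

Applying (R1) and then (R2) increases $p$ alone, and applying (R2) and then (R3) increases $q$ alone. If $\alpha\geq\bar\alpha$, then $f(\alpha)\geq f(\bar\alpha)=-f(\alpha)$.

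Now let $s\leq t$. The tally $(s,s,-t)$ has $\alpha_1=s$ and $\alpha_{-1}=t$, so it lies below its reverse. The tally $(s,-2s,2t)$ has $\alpha_{-2}=s$ and $\alpha_2=t$, so it lies above its reverse. Monotonicity in $p$ then gives \eqref{eq:ends}.
\end{proof}

\subsection{Borda rules and cycle-weighted rules}

The \emph{Borda margin} of a tally is $b(\alpha)=\sum_dd\alpha_d=p+q$, and the Borda rule is the SWF with $f=\sgn b$.

\begin{defn}[Overruling]
A SWF \emph{overrules} Borda at $\alpha$ if $b(\alpha)\neq0$ and $f(\alpha)\neq\sgn b(\alpha)$. It \emph{reverses} Borda there if moreover $f(\alpha)\neq0$. We let $\Delta(F)$ be the supremum of $|b(\alpha)|$ over the tallies at which $F$ overrules Borda, or $0$ if there are none.
\end{defn}

In \cite{G1} a SWF is called weakly Borda if it agrees with every strict comparison made by some Borda count whose voters have fixed weights, not all zero. It is strongly non-Borda if it is neither weakly Borda nor the tie rule. For an anonymous SWF the weights may be taken equal (\cite[Lemma 2.25]{G1}; see also \cite[Section 2]{G2}), and under P they must then be positive. So \emph{a good SWF is strongly non-Borda if and only if it overrules Borda at some tally}.

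\begin{defn}[Cycle-weighted rule]
Let $\lambda:(0,1/2]\to\R$ have $\lambda(1/2)=1$, and extend it by $1$ to the rest of $[0,1]$. Put
\[
g_\lambda(s,p,q)=\lambda(s/n)\,p+\lambda(t/n)\,q.
\]
The cycle-weighted rule $F_\lambda$ is the SWF with $f=\sgn g_\lambda$.
\end{defn}

The function $g_\lambda$ changes sign under reversal and is linear on each slice. Hence (i) and (ii) hold, and $F_\lambda$ satisfies U, MIIA, A and N. For $s\leq n/2$ we have simply $g_\lambda=\lambda(s/n)p+q$. If $\lambda>0$ then $F_\lambda$ satisfies P, because $p=s$ and $q=2t$ when all gaps are positive.

\begin{defn}[Admissible weight]
Let $\kappa(\ell)=\min(2\ell-1,\,2-\ell)$. A function $\lambda:(0,1/2]\to\R$ is admissible if it is locally Lipschitz, $\lambda(1/2)=1$, and for almost every $u$
\begin{equation}\label{eq:admissible}
-\tfrac12\kappa(\lambda(u))\leq u\lambda'(u)\leq\kappa(\lambda(u)).
\end{equation}
\end{defn}

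The function $\kappa$ is concave, has maximum $\kappa(1)=1$, and is non-negative precisely on $[1/2,2]$. By concavity the admissible weights form a convex set. This set is infinite-dimensional, since it contains every $\frac12$-Lipschitz function with $\lambda(1/2)=1$: such a function has $\kappa(\lambda)\geq1/2$ and $|u\lambda'|\leq1/4$. It also has a least and a greatest element.

\begin{lem}\label{lem:envelope}
The functions $\lambda_-(u)=\frac12+2u^2$ and $\lambda_+(u)=2-\sqrt{2u}$ are admissible. Every admissible $\lambda$ satisfies $\lambda_-\leq\lambda\leq\lambda_+$ on $(0,1/2]$, and $|g_\lambda-b|\leq n/(3\sqrt3)$ at every tally.
\end{lem}

\begin{proof}
We have $u\lambda_-'=4u^2=\kappa(\lambda_-)$ and $u\lambda_+'=-\frac12\sqrt{2u}=-\frac12\kappa(\lambda_+)$, so both functions are admissible.

If $\lambda$ is admissible then $u\lambda'\leq2\lambda-1$ and $u\lambda'\geq-\frac12(2-\lambda)$ almost everywhere. These inequalities say that $(2\lambda-1)/u^2$ and $(2-\lambda)/\sqrt u$ are non-increasing. Their values at $u=1/2$ are $4$ and $\sqrt2$, which gives $\lambda_-\leq\lambda\leq\lambda_+$.

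For the last claim we may assume by reversal that $u=s/n\leq1/2$. Since $|p|\leq2s$,
\[
|g_\lambda-b|=|\lambda(u)-1|\,|p|\leq n\max\bigl(u-4u^3,\ 2u(1-\sqrt{2u})\bigr).
\]
The first expression has maximum $1/(3\sqrt3)$, at $u=1/\sqrt{12}$. The second has maximum $4/27$, at $u=2/9$, and this is smaller.
\end{proof}

\begin{lem}\label{lem:sufficient}
If $\lambda$ is admissible then $F_\lambda$ is good. For infinite $V$ it also satisfies IV.
\end{lem}

\begin{proof}
Condition P holds since $\lambda\geq1/2$. For PR, dividing tallies by $n$ reduces the finite case to the infinite one, so let $n=1$. The function $g_\lambda$ is continuous on the set of tallies. At $s=0$ and $t=0$ this holds because $\lambda$ is bounded, $|p|\leq2s$ and $|q|\leq2t$. Moreover $g_\lambda$ is locally Lipschitz where $0<s<1$, and $s$ changes at unit speed along a raise. It is therefore enough to show that the derivative of $g_\lambda$ along a raise is non-negative almost everywhere. By reversal we need only consider $0<s<1/2$.

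The derivatives along (R1), (R2) and (R3) are respectively
\begin{equation}\label{eq:derivatives}
2\lambda-1-\lambda'p,\qquad \lambda+1+\lambda'p,\qquad 2-\lambda-\lambda'p,
\end{equation}
with $\lambda$ and $\lambda'$ evaluated at $s$. Since $-2\leq p/s\leq1$, inequality \eqref{eq:admissible} gives $-2\kappa(\lambda)\leq\lambda'p\leq\kappa(\lambda)$. So the first and third derivatives are non-negative. So is the second, because $2\kappa(\lambda)\leq(2\lambda-1)+(2-\lambda)=\lambda+1$.

For IV, suppose that $a\leq a'$, with $g_\lambda$ negative at the tally of $a$ and positive at that of $a'$. Take increasing sets $S_\delta\subset V$ of measure $\delta\in[0,1]$, and let $a_\delta$ equal $a'$ on $S_\delta$ and $a$ elsewhere. Then $a\leq a_\delta\leq a'$, and the tally of $a_\delta$ moves continuously from that of $a$ to that of $a'$. Hence $g_\lambda$ vanishes on it for some $\delta$.
\end{proof}

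\section{Unrestricted domain and infinitely many voters}\label{section:infinite}

In this section $V$ is infinite, so $t=1-s$. We show that the rules of Lemma \ref{lem:sufficient} are the only ones.

\begin{thm}\label{thm:main}
Let $V$ be infinite and $|C|=3$.
\begin{enumerate}[(a)]
\item The map $\lambda\mapsto F_\lambda$ is a bijection from the admissible weights to the SWFs satisfying U, MIIA, A, N, P, PR and IV. The SWF $F_\lambda$ is strongly non-Borda unless $\lambda\equiv1$.
\item If $F$ is good, but does not necessarily satisfy IV, then there is a unique admissible $\lambda$ such that $f=\sgn g_\lambda$ at every tally where $g_\lambda\neq0$.
\end{enumerate}
\end{thm}

By Lemma \ref{lem:basic}, omitting P from the hypotheses adds only the tie rule.

The proof has three stages. Consistency makes $f$ the sign of a linear form on each slice, apart from tie-breaking. Every raise moves between slices, so PR limits how quickly this form can change. Finally IV excludes tie-breaking.

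Call a function $\sigma:\R^d\to\{1,0,-1\}$ an \emph{additive sign} if its values are consistent on every triple of vectors with sum zero. Then $\sigma(0)=0$, $\sigma(-z)=-\sigma(z)$, and
\begin{equation}\label{eq:additive}
\sigma(z+z')=\max(\sigma(z),\sigma(z'))\qquad\text{whenever }\sigma(z),\sigma(z')\geq0.
\end{equation}
It follows that $\sigma(kz)=\sigma(z)$ for all positive integers $k$, and hence for all positive rationals $k$. It also follows that $\sigma(z+z')=\sigma(z)$ whenever $\sigma(z')=0$.

Our first lemma describes all SWFs satisfying U, MIIA, A and N, with no further assumption. The halving step in its proof is used in one dimension in \cite[Section 4]{G1}.

\begin{lem}\label{lem:extension}
Let $F$ satisfy U, MIIA, A and N. Then there are unique additive signs $\sigma_0$ on $\R$, and $\sigma_s$ on $\R^2$ for $0<s\leq1/2$, such that
\[
f(0,0,q)=\sigma_0(q),\qquad f(s,p,q)=\sigma_s(p,q).
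\]
They satisfy $\sigma_{1/2}(p,-p)=0$ for all $p$. Conversely, every family of additive signs with this last property comes from exactly one such SWF.
\end{lem}

\begin{proof}
Fix $0<s\leq1/2$ and write $h(z)=f(s,z)$ for $z$ in the box $B=[-2s,s]\times[-t,2t]$. If $z\in B$ then $-z/2\in B$. Applying (ii) to $z,-z/2,-z/2$ gives $h(-z/2)=-h(z)$, and so $h(z/4)=h(z)$. As $0$ is an interior point of $B$, we can define $\sigma_s(z)$ for every $z\in\R^2$ as the common value of $h(4^{-j}z)$ for large $j$. This extends $h$. It is an additive sign because any triple with sum zero can be scaled into $B$. It is unique because additive signs are invariant under this scaling.

The same argument applies to slice $0$, with $B=[-1,2]$. For small $p$ the tally $(1/2,p,-p)$ is its own reverse, so $f$ vanishes on it by (i). Hence $\sigma_{1/2}(p,-p)=0$ for all $p$.

Conversely, given the signs, define $f$ on the slices $s\leq1/2$ by the displayed formulae and on the other slices by (i). Then (ii) holds on every slice. Condition (i) also holds on slice $1/2$, because $\sigma_{1/2}(p,q)=\sigma_{1/2}(0,p+q)$ is an odd function of $p+q$.
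\end{proof}

For the next three lemmas, fix a good SWF $F$. The first is a version of the classical fact that a monotone, translation-invariant ordering is linear apart from its ties (compare \cite{BG}).

\begin{lem}\label{lem:linear}
We have $f(0,0,q)=\sgn q$. For each $0<s\leq1/2$ there is a number $\lambda(s)\in[0,t/s]$ such that $\sigma_s(p,q)=\sgn(\lambda(s)p+q)$ whenever $\lambda(s)p+q\neq0$. Moreover $\lambda(1/2)=1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic} and scaling, each of our additive signs is non-decreasing in each coordinate. Condition P gives $\sigma_0(2)=1$. Rational scaling, monotonicity and oddness then give $\sigma_0=\sgn$.

Let $0<s\leq1/2$ and $\sigma=\sigma_s$. By P we have $\sigma(s,2t)=1$, and by \eqref{eq:ends} we have $\sigma(-s,t)=-\sigma(s,-t)\geq0$. So $\sigma(0,3t)=1$ by \eqref{eq:additive}, and as before $\sigma(0,q)=\sgn q$.

Consider the non-increasing function $y\mapsto\sigma(1,-y)$. It is non-negative at $y=0$. It has at most one zero, since adding $(0,q)$ with $q>0$ turns the value $0$ into $1$. If $y>t/s$, choose a rational $k$ with $1/s\leq k<y/t$. Then $\sigma(1,-kt)\leq\sigma(ks,-kt)\leq0$, and so $\sigma(1,-y)=-1$. Hence there is $\lambda=\lambda(s)\in[0,t/s]$ with $\sigma(1,-y)=\sgn(\lambda-y)$ for all $y\neq\lambda$.

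If $\lambda p+q>0$, choose a non-zero rational $p_0\leq p$ with $\lambda p_0+q>0$. Then
\[
\sigma(p,q)\geq\sigma(p_0,q)=\sgn(p_0)\,\sigma(1,q/p_0)=\sgn(\lambda p_0+q)=1.
\]
The case $\lambda p+q<0$ follows by oddness. Finally $\sigma_{1/2}(1,-1)=0$, which forces $\lambda(1/2)=1$.
\end{proof}

\begin{lem}\label{lem:necessary}
The function $\lambda$ of Lemma \ref{lem:linear} is admissible.
\end{lem}

\begin{proof}
Let $0<s<s'\leq1/2$, and put $\delta=s'-s$, $t'=1-s'$ and $\mu=\lambda(s')$. Fix $p\in(-2s,s)$, and let $p'$ be either $p-2\delta$ or $p+\delta$. Then $p'\in(-2s',s')$. Since $0\leq\mu\leq t'/s'$, we get $-\mu p'\in(-t',2t')$. So for all small $\eta>0$,
\[
\alpha=(s',\,p',\,-\mu p'+\eta)
\]
is a tally, and $f(\alpha)=1$.

If $p'=p-2\delta$ then $\alpha_{-2}\geq\delta$ by \eqref{eq:inverse}, so we may apply (R1) with size $\delta$. If $p'=p+\delta$ then $\alpha_1\geq\delta$, so we may apply (R3) with size $\delta$. By PR,
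\[
f\bigl(s,\,p,\,-\mu(p-2\delta)+\eta-\delta\bigr)=f\bigl(s,\,p,\,-\mu(p+\delta)+\eta+2\delta\bigr)=1.
\]
The form $\lambda(s)p+q$ is therefore non-negative at both of these tallies. Letting $\eta\to0$, we find that $(\mu-\lambda(s))p$ is at most $\delta(2\mu-1)$ and at most $\delta(2-\mu)$. That is, $(\mu-\lambda(s))p\leq\delta\kappa(\mu)$. Letting $p$ tend to $-2s$ and to $s$ gives
\[
-\tfrac12\kappa(\lambda(s'))\leq s\,\frac{\lambda(s')-\lambda(s)}{s'-s}\leq\kappa(\lambda(s')).
\]
Since $\kappa\leq1$, it follows that $|\lambda(s')-\lambda(s)|\leq(s'-s)/s$. So $\lambda$ is locally Lipschitz, and hence differentiable almost everywhere. Letting $s'\to s$ at a point of differentiability gives \eqref{eq:admissible}.
\end{proof}

By these two lemmas and (i), $f=\sgn g_\lambda$ wherever $g_\lambda\neq0$.

\begin{lem}\label{lem:ties}
If $F$ also satisfies IV, then $f=0$ wherever $g_\lambda=0$.
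\end{lem}

\begin{proof}
Suppose that $g_\lambda(s,p,q)=0$ but $f(s,p,q)\neq0$. By (i) and the first statement of Lemma \ref{lem:linear}, we may assume that $0<s\leq1/2$. Replacing $(p,q)$ by $\pm4^{-j}(p,q)$ for large $j$, we may also assume that $f(s,p,q)=1$ and $|p|\leq s/4$.

Let $a'$ be a relative election with this tally. It has $\alpha_1\geq s/4$ by \eqref{eq:inverse}, so we can form $a$ by lowering the gap from $1$ to $-1$ on a set of measure $s/4$. No gap lies strictly between $-1$ and $1$. Hence every relative election between $a$ and $a'$ has a tally of the form
\[
\alpha(\eta)=(s-\eta,\,p-\eta,\,q-\eta),\qquad0\leq\eta\leq s/4.
\]
Here $|p-\eta|\leq s-\eta$. Since $|u\lambda'(u)|\leq1$ and $\lambda\geq1/2$, for almost every $\eta$ we have
\[
\frac{d}{d\eta}g_\lambda(\alpha(\eta))=-\lambda'(s-\eta)(p-\eta)-\lambda(s-\eta)-1\leq-\tfrac12.
\]
Thus $f(\alpha(\eta))=-1$ for every $\eta>0$, while $f(\alpha(0))=1$. So $a$ is a loss, $a'$ is a win, and nothing between them is a tie. This contradicts IV.
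\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that two admissible weights $\lambda$ and $\tilde\lambda$ differ at $s$. Then the forms $\lambda(s)p+q$ and $\tilde\lambda(s)p+q$ are linearly independent. So they take strictly opposite signs at points $(p,q)$ arbitrarily close to $0$, and hence at some tally of slice $s$.

Lemmas \ref{lem:linear} and \ref{lem:necessary} give the existence in (b), and this observation gives the uniqueness. The map in (a) is well defined by Lemma \ref{lem:sufficient}, injective by the observation, and surjective by (b) and Lemma \ref{lem:ties}. Taking $\tilde\lambda\equiv1$ in the observation shows that $F_\lambda$ reverses Borda somewhere unless $\lambda\equiv1$.
\end{proof}

We can now say exactly how far a good SWF can be from the Borda rule.

\begin{thm}\label{thm:margin}
Let $V$ be infinite and $|C|=3$. Every good SWF $F$ has $\Delta(F)\leq1/(3\sqrt3)$. Equality holds for the cycle-weighted rule with weight $\lambda_-(u)=\frac12+2u^2$, which satisfies U, MIIA, A, N, P, PR and IV. For every $0<\beta<1/(3\sqrt3)$, this rule reverses Borda at a tally with $|b|=\beta$.
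\end{thm}

\begin{proof}
Take $\lambda$ from Theorem \ref{thm:main}(b). If $|b(\alpha)|>1/(3\sqrt3)$, then by Lemma \ref{lem:envelope} the number $g_\lambda(\alpha)$ is non-zero and has the sign of $b(\alpha)$. So $f(\alpha)=\sgn b(\alpha)$.

The rule $F_{\lambda_-}$ satisfies the seven conditions by Lemmas \ref{lem:envelope} and \ref{lem:sufficient}. Let $s=1/\sqrt{12}$, so that $\lambda_-(s)=2/3$. For $0<\beta\leq1/(3\sqrt3)$, the tally $(s,-2s,2s-\beta)$ has
\[
b=-\beta,\qquad g_{\lambda_-}=\frac{2s}3-\beta=\frac1{3\sqrt3}-\beta.
\]
So Borda is overruled at this tally, and it is reversed if $\beta<1/(3\sqrt3)$.
\end{proof}

\begin{rem}
The SWF of \cite[Theorem 3.1]{G1} is $F_\lambda$ with $\lambda(u)=(2+u)/(3-u)$. For $s\leq1/2$ it has $|g_\lambda-b|\leq2s(1-2s)/(3-s)\leq1/10$, so its value of $\Delta$ is at most $1/10$.
\end{rem}

\begin{rem}
For $\lambda_-$ and $0<s<1/2$, the first derivative in \eqref{eq:derivatives} equals $12s\alpha_{-2}$, and the other two are at least $\frac32-6s^2>0$. So $g_{\lambda_-}$ increases strictly along every raise of positive size. Theorem \ref{thm:margin} therefore remains sharp if, as in \cite{maskin}, such a raise is required to turn a tie into a win.
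\end{rem}

\section{Unrestricted domain and finitely many voters}\label{section:finite}

Now let $|V|=n$. By Lemma \ref{lem:sufficient}, every admissible weight gives a good SWF on $V$. We prove an approximate converse. All constants implied by the $O$ notation are absolute.

\begin{thm}\label{thm:finite}
There is an absolute constant $K$ with the following property. For every $n$ and every good SWF on $n$ voters and three candidates, there is an admissible $\lambda$ such that $f=\sgn g_\lambda$ at every tally where $|g_\lambda|>K\sqrt n$.
\end{thm}

Tallies can no longer be rescaled, so Lemma \ref{lem:extension} is unavailable. Instead we show that the boundary between wins and losses in a slice satisfies an additive equation up to a bounded error. A doubling argument in the manner of Hyers \cite{hyers} then shows that this boundary is within a bounded distance of a line.

For the next three lemmas, fix a good SWF $F$ and put $m=\lfloor n/2\rfloor$.

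\begin{lem}\label{lem:threshold}
For each integer $0\leq s\leq m$, there are thresholds $\Theta_s(p)\in[-t,2t]$ and a real number $\ell_s$ such that, at every tally of slice $s$,
\[
f(s,p,q)=\sgn(q-\Theta_s(p))\qquad\text{and}\qquad|\Theta_s(p)+\ell_sp|\leq29.
\]
On slices $0$ and $n$ we have $f=\sgn b$.
\end{lem}

\begin{proof}
Put $h(x,y)=f(s,\,s-3x,\,3y-t)$ for integers $0\leq x\leq s$ and $0\leq y\leq t$. By (ii), the values $h(x_i,y_i)$ are consistent whenever $\sum_ix_i=s$ and $\sum_iy_i=t$. By Lemma \ref{lem:basic}, $h$ is non-decreasing in $y$ and $h(x,0)\leq0\leq h(x,t)$. By P, $h(0,t)=1$.

We first show that $h(x,\cdot)$ has at most one zero. If not, then $h(x,y)=h(x,y+1)=0$ for some $y<t$. Take any non-negative integers with $x'+x''=s-x$ and $y'+y''=t-y-1$. The two triples
\[
(x,y+1),\ (x',y'),\ (x'',y'')\qquad\text{and}\qquad(x,y),\ (x',y'+1),\ (x'',y'')
\]
give $h(x',y')=-h(x'',y'')=h(x',y'+1)$. Hence $h(x',\cdot)$ is constant on $\{0,\dots,t-y\}$, and by symmetry so is $h(x'',\cdot)$. The two constants are opposite and both are at most $0$, so both vanish. Thus $h(x',y')=0$ whenever $x'\leq s-x$ and $y'\leq t-y$. In particular $h(0,0)=h(0,1)=0$. Repeating the argument with $(x,y)=(0,0)$ gives $h\equiv0$, which contradicts $h(0,t)=1$.

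We can therefore write $h(x,y)=\sgn(y-\theta(x))$ with $\theta(x)\in\frac12\mathbb Z\cap[0,t]$. We claim that whenever $x_1+x_2+x_3=s$,
\begin{equation}\label{eq:floors}
\sum_i\lfloor\theta(x_i)\rfloor\leq t\leq\sum_i\lceil\theta(x_i)\rceil.
\end{equation}
If the right-hand inequality fails, choose integers $y_i\geq\lceil\theta(x_i)\rceil$ with sum $t$. The values $h(x_i,y_i)$ are then non-negative and not all zero, which is inconsistent. If the left-hand inequality fails, choose integers $0\leq y_i\leq\lfloor\theta(x_i)\rfloor$ with sum $t$. The values are then non-positive and not all zero. This proves \eqref{eq:floors}, and so $|\sum_i\theta(x_i)-t|\leq3/2$.

Let $L$ be the affine function which agrees with $\theta$ at $0$ and at $s$, taken to be constant if $s=0$. Let $\ell_s$ be its slope, and put $E=\theta-L$. The triple $(0,0,s)$ gives $|3L(s/3)-t|\leq3/2$. Since $\sum_iL(x_i)=3L(s/3)$ for every triple with sum $s$, every such triple satisfies
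\[
|E(x_1)+E(x_2)+E(x_3)|\leq3.
\]
Let $M=\max|E|$. As $E(0)=0$, the triples $(x,s-x,0)$ show that some $x\leq s/2$ has $|E(x)|\geq M-3$. The triple $(x,x,s-2x)$ then gives $2(M-3)\leq M+3$, so $M\leq9$. For $p=s-3x$ we now set
\[
\Theta_s(p)=3\theta(x)-t=-\ell_sp+3E(x)+\bigl(3L(s/3)-t\bigr).
\]
The last two terms total at most $27+3/2$ in absolute value, as required.

The final statement is a case of \cite[Theorem 4.2]{G1}, and it also follows from \eqref{eq:floors}. For $s=0$ this reads $\lfloor\theta(0)\rfloor\leq n/3\leq\lceil\theta(0)\rceil$, so $h(0,y)=\sgn(y-n/3)$ for integers $y\neq n/3$. If $y=n/3$ then $h(0,y)=0$ by consistency. Slice $n$ follows by (i).
\end{proof}

Next we prove a discrete form of Lemma \ref{lem:necessary}.

\begin{lem}\label{lem:slopes}
Let $m\geq1$. The slopes $\ell_1,\dots,\ell_m$ may be adjusted so that they lie in $[1/2,2]$, with $\ell_m=1$ and
\begin{equation}\label{eq:approx}
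\Theta_s(p)=-\ell_sp+O(1).
\end{equation}
For integers $1\leq s<s'\leq m$ and $\delta=s'-s$, they then satisfy
\begin{equation}\label{eq:steps}
-\tfrac12\delta\kappa(\ell_{s'})-O(1)\leq s(\ell_{s'}-\ell_s)\leq\delta\kappa(\ell_{s'})+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $0\leq s<s'\leq m$ and $\delta=s'-s$. Let $p$ occur in slice $s$, and let $p'$ be $p-2\delta$ or $p+\delta$. Then $p'$ occurs in slice $s'$. Take the least $q'\geq\Theta_{s'}(p')$ for which $(s',p',q')$ is a tally. Then $q'\leq\Theta_{s'}(p')+3$ and $f(s',p',q')\geq0$. By \eqref{eq:inverse} we may apply (R1) or (R3) respectively with size $\delta$, and PR gives
\[
\Theta_s(p)\leq\Theta_{s'}(p-2\delta)-\delta+3,\qquad\Theta_s(p)\leq\Theta_{s'}(p+\delta)+2\delta+3.
\]
Hence any choice of slopes satisfying \eqref{eq:approx} also satisfies
\begin{equation}\label{eq:cross}
(\ell_{s'}-\ell_s)p\leq\delta\kappa(\ell_{s'})+O(1).
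\end{equation}

We first apply this to the slopes of Lemma \ref{lem:threshold}. Taking $s=p=0$ shows that $\ell_{s'}$ is within $O(1/s')$ of the interval $[1/2,2]$.

Next let $t=n-m\in\{m,m+1\}$. In the tally $(m,m,3-t)$ there are $m$ gaps equal to $1$, one gap equal to $2$, and $t-1\leq m$ gaps equal to $-1$. Lowering the $2$ to a $1$ gives a tally which lies above its reverse, so $f(m,m,3-t)\geq0$. Thus $-t\leq\Theta_m(m)\leq3-t$, and so $\ell_m=1+O(1/m)$.

Since $|p|\leq2s$, changing $\ell_s$ by $O(1/s)$ preserves \eqref{eq:approx}. So we may move each $\ell_s$ to the nearest point of $[1/2,2]$, and move $\ell_m$ to $1$. Applying \eqref{eq:cross} to the new slopes with $p=-2s$ and with $p=s$ gives \eqref{eq:steps}.
\end{proof}

For consecutive slices, the error in \eqref{eq:steps} is as large as the main term. We therefore use steps of length about $\sqrt s$, and remove the remaining error by mixing in a small amount of the Borda weight.

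\begin{lem}\label{lem:smoothing}
Let $m\geq4$, and let the $\ell_s$ be as in Lemma \ref{lem:slopes}. There is an admissible $\lambda$ with $\lambda(s/n)=\ell_s+O(s^{-1/2})$ for all integers $1\leq s\leq m$.
\end{lem}

\begin{proof}
Let $J=\lfloor\sqrt m\rfloor\geq2$, and call $1,4,\dots,(J-1)^2$ and $m$ the nodes. Consecutive nodes $s<s'$ satisfy $\sqrt s\leq s'-s\leq7\sqrt s$. Define $R:[1,n/2]\to[1/2,2]$ to equal $\ell_s$ at each node $s$, to be affine between consecutive nodes, and to equal $1$ on $[m,n/2]$.

Fix consecutive nodes $s<s'$. Since $0\leq\kappa(\ell_{s'})\leq1$, inequality \eqref{eq:steps} gives $\ell_k=\ell_{s'}+O(s^{-1/2})$ for every integer $k\in[s,s']$. Hence $R(x)=\ell_{s'}+O(x^{-1/2})$ for all $x\in[s,s']$, and
\begin{equation}\label{eq:interpolate}
R(k)=\ell_k+O(k^{-1/2})\qquad\text{for all integers }1\leq k\leq m.
\end{equation}
Dividing \eqref{eq:steps} by $s'-s\geq\sqrt s$ shows that, for $s<x<s'$, the number $sR'(x)$ is within $O(s^{-1/2})$ of the interval $[-\frac12\kappa(\ell_{s'}),\kappa(\ell_{s'})]$. In particular it is $O(1)$. Also $x/s=1+O(s^{-1/2})$, and $\kappa$ is Lipschitz. So there is an absolute constant $c\geq1$ such that
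\begin{equation}\label{eq:nearly}
-\tfrac12\kappa(R(x))-\frac c{\sqrt x}\leq xR'(x)\leq\kappa(R(x))+\frac c{\sqrt x}
\end{equation}
for almost every $x\in[1,m]$. This holds trivially on $(m,n/2)$ as well.

Put $\varepsilon(x)=\min(1,4c/\sqrt x)$. Define $Q=(1-\varepsilon)R+\varepsilon$ on $[1,n/2]$, and $Q=1$ on $(0,1]$. Then $Q$ is Lipschitz, $Q(n/2)=1$, and $Q(x)=1$ for $x\leq16c^2$. For $x>16c^2$ we have $c/\sqrt x=\varepsilon/4$ and $x\varepsilon'=-\varepsilon/2$, so almost everywhere in this range
\[
xQ'=(1-\varepsilon)\,xR'+\tfrac12\varepsilon(R-1).
\]
The last term lies between $-\varepsilon/4$ and $\varepsilon/2$. Concavity gives $\kappa(Q)\geq(1-\varepsilon)\kappa(R)+\varepsilon$. Combining these facts with \eqref{eq:nearly}, we get
\[
\begin{aligned}
xQ'&\leq(1-\varepsilon)\kappa(R)+\tfrac\varepsilon4+\tfrac\varepsilon2\leq\kappa(Q),\\
xQ'&\geq-\tfrac12(1-\varepsilon)\kappa(R)-\tfrac\varepsilon4-\tfrac\varepsilon4\geq-\tfrac12\kappa(Q).
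\end{aligned}
\]
Hence $\lambda(u)=Q(nu)$ is admissible. Since $Q(x)=R(x)+O(x^{-1/2})$, the estimate follows from \eqref{eq:interpolate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For $n<8$ take $\lambda\equiv1$; the claim is then vacuous once $K$ is large enough. For $n\geq8$ take $\lambda$ from Lemma \ref{lem:smoothing}. At any tally with $s\leq m$, equation \eqref{eq:approx} and the bound $|p|\leq2s$ give
\[
q-\Theta_s(p)=g_\lambda(s,p,q)+O(1+\sqrt s).
\]
The sign of the left-hand side is $f(s,p,q)$. So $f=\sgn g_\lambda$ whenever $|g_\lambda|>K\sqrt n$, for a suitable absolute $K$. The other slices follow by (i).
\end{proof}

\begin{cor}\label{cor:finite}
Let $\Delta_n$ be the maximum of $\Delta(F)$ over all good SWFs on $n$ voters and three candidates. Then
\[
\frac n{3\sqrt3}-O(1)\leq\Delta_n\leq\frac n{3\sqrt3}+K\sqrt n.
\]
\end{cor}

\begin{proof}
Take $\lambda$ from Theorem \ref{thm:finite}. If $|b|>n/(3\sqrt3)+K\sqrt n$, then by Lemma \ref{lem:envelope} the number $g_\lambda$ has the sign of $b$, and $|g_\lambda|>K\sqrt n$. So $f=\sgn b$, which proves the upper bound.

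For the lower bound we may assume that $n$ is large, and we use $F_{\lambda_-}$. Let $s=\lfloor n/\sqrt{12}\rfloor$ and $u=s/n$. Take the least $q>2s\lambda_-(u)$ for which $(s,-2s,q)$ is a tally. This exists because $2s\lambda_-(u)<2t$. At this tally $g_{\lambda_-}>0$, while
\[
b\leq3-2s(1-\lambda_-(u))=3-n(u-4u^3)=-\frac n{3\sqrt3}+O(1).\qedhere
\]
\end{proof}

We finish by finding exactly which finite electorates allow a departure from the Borda rule.

\begin{thm}\label{thm:small}
Let $|V|=n$ and $|C|=3$. A strongly non-Borda SWF satisfying U, MIIA, A, N, P and PR exists if and only if $n\geq3$. One which reverses Borda at some tally exists if and only if $n\geq7$.
\end{thm}

\begin{proof}
\emph{Constructions.} We use cycle-weighted rules whose weights need not be admissible. Write $\lambda_s=\lambda(s/n)$, and set all weights equal to $1$ except those shown in the table.
\[
\renewcommand{\arraystretch}{1.35}
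\begin{array}{c|c|l|c|c|c|l}
 & n\bmod3 & \text{weights} & \alpha^* & b(\alpha^*) & f(\alpha^*) & \text{corrections}\\ \hline
 & 0 & \lambda_1=\frac12 & (1,-2,1) & -1 & 0 & -\frac12,\ 1\\
n\geq3 & 1 & \lambda_1=\frac32 & (1,-2,3) & 1 & 0 & \frac12,\ -1\\
 & 2 & \lambda_2=\frac34 & (2,-4,3) & -1 & 0 & -\frac12,\ \frac14,\ 1\\ \hline
 & 0 & \lambda_2=\frac32,\ \lambda_3=\frac98 & (2,-4,5) & 1 & -1 & 1,\ -\frac12,\ -2\\
n\geq7 & 1 & \lambda_1=\frac74,\ \lambda_2=\frac98 & (1,-2,3) & 1 & -1 & \frac34,\ -\frac32\\
 & 2 & \lambda_2=\frac23,\ \lambda_1=\frac78 & (2,-4,3) & -1 & 1 & -\frac23,\ \frac13,\ \frac43
\end{array}
\]
In each row the weights are positive and the altered slices have $s<n/2$. So $F_\lambda$ satisfies U, MIIA, A, N and P.

On a slice $s<n/2$ we have $g_\lambda=b+(\lambda_s-1)p$ and $b\equiv2s-n\pmod3$. The last column lists the corrections $(\lambda_s-1)p$ on the slice of $\alpha^*$, for $p=s,s-3,\dots,-2s$. Every margin on that slice is congruent to $b(\alpha^*)$ modulo $3$, and so the list shows that $\alpha^*$ is the only tally of the slice with $f\neq\sgn b$. In the last three rows there is a second altered slice. There $3\mid b$ and all corrections are less than $1$ in absolute value, so only Borda ties are affected. Thus in every row Borda is overruled exactly at $\alpha^*$ and its reverse.

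It remains to check PR, for which it is enough to consider a raise of size $1$ from $\alpha$ to $\beta$. Any such raise has $b(\beta)\geq b(\alpha)+1$.

In the first three rows $f=\sgn b$, except at two tallies with $f=0$ and $|b|=1$. If $f(\alpha)=1$ then $b(\beta)\geq2$, and so $f(\beta)=1$. In the same way $f(\beta)=-1$ implies $f(\alpha)=-1$. So PR holds.

In the last three rows, suppose first that Borda is overruled at neither $\alpha$ nor $\beta$. Either $b(\alpha)<0$ or $b(\beta)>0$, so $f(\alpha)=-1$ or $f(\beta)=1$, and hence $f(\alpha)\leq f(\beta)$. By reversal, it remains to check the raises which involve $\alpha^*$. Note that $\alpha^*$ has no gap equal to $1$.
\begin{itemize}
\item In the fourth and fifth rows, $\alpha^*=(s,-2s,2s+1)$ and $f(\alpha^*)=-1$, so only raises ending at $\alpha^*$ matter. They start at $(s+1,-2s-2,2s+2)$ or at $(s+1,-2s+1,2s-1)$. Both have $b=0$ and $p<0$. As $\lambda_{s+1}>1$, both have $f=-1$.
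\item In the sixth row $f(\alpha^*)=1$, so only raises starting at $\alpha^*$ matter. They end at $(1,-2,2)$ or at $(3,-3,4)$, where $g_\lambda$ is $1/4$ and $1$ respectively.
\end{itemize}
So PR holds in these rows too.

\emph{Small electorates.} Let $F$ be good. By Lemma \ref{lem:threshold}, $f=\sgn b$ on slices $0$ and $n$. If $n\leq2$, the only other slice is $s=1$ with $n=2$. Its tallies with $b\neq0$ have gaps $\{1,2\}$ or $\{-1,-2\}$, and P decides these. So $F$ never overrules Borda when $n\leq2$.

Now let $n\leq6$ and $b(\alpha)>0$. By (i), it suffices to show that $f(\alpha)\geq0$. Put $d_1=\alpha_1-\alpha_{-1}$ and $d_2=\alpha_2-\alpha_{-2}$. Then $b=d_1+2d_2$, $|d_1|+|d_2|\leq n$ and $d_1+d_2\equiv n\pmod2$. There are three cases.
\begin{enumerate}
\item Suppose that $d_2\geq0$ and $d_1+d_2\geq0$. Then for every $d$, the tally $\alpha$ has at least as many gaps $\geq d$ as $\bar\alpha$ has. Listing the gaps of each in increasing order shows that $\alpha\geq\bar\alpha$, so $f(\alpha)\geq0$.
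\item Suppose that $d_2<0$. Then $d_1+d_2=b-d_2\geq2\geq n/3$, so there are at least twice as many positive gaps as negative ones. Lowering every $2$ to $1$ and every $-1$ to $-2$ gives a tally of slice $n$ with non-negative margin. By PR, $f(\alpha)\geq0$.
\item Suppose that $d_1+d_2<0$. Then $d_2=b-(d_1+d_2)\geq2$ and $n\geq|d_1|+d_2\geq2d_2+1$, so $d_2=2$. As $b>0$ we get $d_1=-3$, and parity gives $n=5$. The gaps are then $2,2,-1,-1,-1$. This tally lies in slice $0$, so $f(\alpha)=1$.
\end{enumerate}
Hence no good SWF reverses Borda when $n\leq6$.
\end{proof}

Some error term is needed in Theorem \ref{thm:finite}. For instance, the three-voter rule in the first row of the table gives a tie at $(1,-2,1)$, whereas every admissible weight has $g_\lambda=1-2\lambda(1/3)<0$ there. We do not know whether the order $\sqrt n$ in Theorem \ref{thm:finite} and Corollary \ref{cor:finite} can be reduced.

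\end{document}
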